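# Free multiplicative convolution as the exponential of a free additive convolution over $L^\infty[0,1]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auer and Voit proved that the type A Heckman–Opdam process started at the origin has, as its large $N$ limit, the free additive convolution of a uniform law and a semicircle law. We show that this is one case of a general identity. Every probability measure $\nu$ on $(0,\infty)$ is the law of $e^a$ for an operator $a$ whose $L^\infty[0,1]$-valued free cumulants are the divided differences of $-\log S_\nu(u-1)$. Free addition of these operators over $L^\infty[0,1]$ corresponds exactly to free multiplicative convolution. We deduce an additive formula for the Heckman–Opdam limit for every initial law, without moment assumptions, and for the optimal range of coupling constants.

## 1. Introduction

### 1.1 Known results

Let $\sigma_t$ be the centred semicircle law of variance $t$, and let $\mathcal U_t$ be the uniform law on $[-t,t]$. For $k\in(0,\infty]$ consider the Heckman–Opdam process on the time scale $t/N$:

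$$dX_i=\frac{dB_i}{\sqrt{Nk}}+\frac1N\sum_{j\ne i}\coth(X_i-X_j)\,dt,\qquad X_1\le\dots\le X_N. \tag{1}$$

This equation has a unique strong solution from every starting point; see [CL] for $k<\infty$ and [AV] for $k=\infty$. Put $\mu_{N,t}=\frac1N\sum_i\delta_{X_i(t)}$.

The main theorem of Auer and Voit [AV, Theorem 1.1] states that, for fixed $k\in[1/2,\infty]$ and $X(0)=0$,

$$\mu_{N,t}\to\mathcal U_t\boxplus\sigma_t\quad\text{weakly, almost surely.}$$

Let $\beta_t$ be the law of Biane's free positive multiplicative Brownian motion [B], normalised by $S_{\beta_t}(z)=e^{-t(z+1/2)}$. Their theorem gives

$$\beta_t=\exp_*(\mathcal U_{t/2}\boxplus\sigma_t). \tag{2}$$

Auer [A] later proved (2) by computing moments.

For general initial data, the known descriptions of the limit are multiplicative. Suppose that the empirical laws of the $e^{2X_i(0)}$ converge to $\nu$.

- By [AV, Theorem 3.1], the empirical laws of the $e^{2X_i(t)}$ converge almost surely to $\nu\boxtimes\beta_{4t}$. This assumes that $k\ge1/2$ is fixed, that all initial moments converge to those of $\nu$, and that the $l$-th moment of $\nu$ is at most $(\gamma l)^l$.
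- For $k=1/2$, Li, de Dios Pont, Nica and Roy [LDNR] prove convergence of the measure-valued paths in probability, assuming only a bounded first moment. They identify the limit through $\boxtimes$ when $\nu$ has compact support.

Anshelevich and Arizmendi [AA] showed that the exponential map carries $\boxplus$, on a special class of measures, to $\boxtimes$ on the *unit circle*. On the half-line there are isomorphisms of formal power series [F] and identities for particular laws [AH]. I know of no earlier extension of (2) to general initial laws or to general free multiplicative convolutions.

### 1.2 New results

For a probability measure $\nu$ on $(0,\infty)$, put $\psi_\nu(z)=\int\frac{sz}{1-sz}\,\nu(ds)$ for $z<0$. Its S-transform is $S_\nu(w)=\frac{1+w}{w}\psi_\nu^{-1}(w)$ for $-1<w<0$. Define

$$f_\nu(u)=-\log S_\nu(u-1),\qquad 0<u<1 .$$

Let $\mathcal B=L^\infty[0,1]$, and let $d\in\mathcal B$ be the function $d(u)=u$. We work in von Neumann algebras $\mathcal M\supset\mathcal B$ with a faithful normal tracial state $\tau$ extending Lebesgue measure. Operators may be unbounded, in which case they are affiliated with $\mathcal M$.

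Let $E:\mathcal M\to\mathcal B$ be the trace-preserving conditional expectation. For bounded $a$, write $\kappa^a_{r+1}(b_1,\dots,b_r)$ for the $\mathcal B$-valued free cumulant of $(ab_1,\dots,ab_r,a)$. Divided differences are written $f[u_0,\dots,u_r]$.

**Definition.** Let $f:(0,1)\to\mathbb R$ be real-analytic. A self-adjoint operator $a$ has *symbol* $f$ if, for every compact interval $I\subset(0,1)$, the compression $a_I=1_Ia1_I$ is bounded and

$$\kappa^{a_I}_{r+1}(b_1,\dots,b_r)(u)=1_I(u)\int_{I^r}f[u,v_1,\dots,v_r]\prod_{l=1}^r b_l(v_l)\,dv_l \tag{3}$$

for all $r\ge0$ and $b_1,\dots,b_r\in\mathcal B$.

**Theorem A.**

1. For every probability measure $\nu$ on $(0,\infty)$, there is a self-adjoint operator $a$ with symbol $f_\nu$. If $\nu$ has compact support in $(0,\infty)$, then $a$ can be taken bounded, with (3) also valid for $I=[0,1]$.
2. If $a$ has symbol $f$, then $e^a$ has law $\nu$ if and only if $f=f_\nu$. Moreover, $f$ determines the law of $a+b$ for every real $b\in\mathcal B$.
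3. If $a,a'$ have symbols $f_\nu,f_{\nu'}$ and are free over $\mathcal B$, then $a+a'$ has symbol $f_{\nu\boxtimes\nu'}$. In particular,
$$\nu\boxtimes\nu'=\operatorname{law}\big(e^{a+a'}\big).$$

Thus $a\mapsto\operatorname{law}(e^a)$ is a semigroup isomorphism. It maps the $\mathcal B$-valued distributions that have a symbol, under free addition over $\mathcal B$, onto all probability measures on $(0,\infty)$, under $\boxtimes$.

Formula (2) is the case of the affine symbol $f_{\beta_t}(u)=t(u-\frac12)$. The first cumulant gives the uniform law, the second gives the semicircle law, and all others vanish.

**Theorem B.** Let $\mu$ be any probability measure on $\mathbb R$. Consider (1) with $k=k_N\in(0,\infty]$ and deterministic initial points such that $\mu_{N,0}\to\mu$ weakly. Let $\nu$ be the image of $\mu$ under $x\mapsto e^{2x}$, let $a$ have symbol $f_\nu$, and put

$$\eta_t=\operatorname{law}\big(\tfrac12a+t(2d-1)\big).$$

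If $Nk_N\to\infty$, then for every $t>0$,

$$\mu_{N,t}\to\eta_t\boxplus\sigma_t\quad\text{weakly, almost surely.} \tag{4}$$

Conversely, if (4) holds in probability for all $t$ in some interval $(0,T]$, then $Nk_N\to\infty$.

The summands $\frac12a$ and $t(2d-1)$ have laws $\mu$ and $\mathcal U_t$, and (3) gives their joint law explicitly. For $\mu=\delta_0$ we have $a=0$ and $\eta_t=\mathcal U_t$. So Theorem B contains [AV, Theorem 1.1].

The amalgamation over $\mathcal B$ cannot be removed, and $\mathcal B$ cannot be made smaller.

**Proposition C.**

1. If $\mu$ has compact support and is not a point mass, then $\eta_t\boxplus\sigma_t\ne\mu\boxplus\mathcal U_t\boxplus\sigma_t$ for every $t>0$.
2. Let $\mathcal D$ be a von Neumann subalgebra of any tracial von Neumann algebra. Suppose that $a_1,a_2,\dots$ are bounded, self-adjoint, and free and identically distributed over $\mathcal D$. If $e^{a_1+\dots+a_n}$ has law $\beta_n=\beta_1^{\boxtimes n}$ for all $n$, then $\mathcal D$ contains a copy of $L^\infty[0,1]$.

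### 1.3 Method and credit

The main difficulty is to show that the cumulants (3) belong to an actual self-adjoint operator. We obtain this operator as a limit of Hermitian matrices whose Haar distribution is tilted by the Weyl vector. The tilt comes from Klyachko [Kl] and Rösler–Voit [RV]. In the Gaussian case used in [AV], it is just a translation. Here we compute its large $N$ limit for an arbitrary bounded spectrum.

The function $f_\nu$ is known from free Lyapunov exponents [Ka, HM] and from asymptotics of spherical functions [GS]. Our integration by parts is the Schwinger–Dyson identity on the unitary group, used at small coupling in [CGM]. The use of $L^\infty[0,1]$ as the limit of the diagonal matrices goes back to Shlyakhtenko [Sh].

## 2. Preliminaries

### 2.1 Standard facts

Write $d_K$ for the Kolmogorov distance.

**(F1)** [Sp] The $\mathcal B$-valued moments and cumulants determine each other through sums over noncrossing partitions. Cumulants add for operators that are free over $\mathcal B$. For $c\in\mathcal B$,
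$$\kappa^{cac}_{r+1}(b_1,\dots,b_r)=c\,\kappa^a_{r+1}(cb_1c,\dots,cb_rc)\,c .$$

**(F2)** [NSS] Let $y$ be bounded, self-adjoint and free from $\mathcal M$ in the scalar sense, with free cumulants $c_n$. Then $y$ is free from $\mathcal M$ over $\mathcal B$, and
$$\kappa^y_{r+1}(b_1,\dots,b_r)=c_{r+1}\prod_l\tau(b_l).$$

**(F3)** [BV] Probability measures on $(0,\infty)$ are closed under $\boxtimes$, and $S_{\nu\boxtimes\nu'}=S_\nu S_{\nu'}$ on $(-1,0)$. The operation $\boxtimes$ is continuous for $d_K$. If $x,y$ are self-adjoint and $pxp=pyp$ for a projection $p$, then
$$d_K(\operatorname{law}x,\operatorname{law}y)\le\tau(1-p).$$

**(F4)** [N] The operators affiliated with $\mathcal M$ form a complete topological $*$-algebra for convergence in measure.

### 2.2 The function $f_\nu$

Let $\ell$ be a standard logistic variable, so $\mathbb P(\ell\le y)=(1+e^{-y})^{-1}$. Its quantile function is $q(u)=\log\frac u{1-u}$, and $\mathbb Ee^{\gamma\ell}=\pi\gamma/\sin\pi\gamma$ for $|\operatorname{Re}\gamma|<1$. The classical convolution of $\log_*\nu$ with the logistic law has distribution function

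$$F_\nu(y)=\int\frac{\nu(ds)}{1+se^{-y}}=1+\psi_\nu(-e^{-y}).$$

If $F_\nu(y)=u$, then $S_\nu(u-1)=\frac u{1-u}e^{-y}$. Hence

$$f_\nu=F_\nu^{-1}-q. \tag{5}$$

**Lemma 1.**

1. The function $f_\nu$ is real-analytic on $(0,1)$ and determines $\nu$.
2. If $\nu_n\to\nu$ weakly on $(0,\infty)$ and $I\subset(0,1)$ is a compact interval, then $f_{\nu_n}\to f_\nu$ uniformly on a complex neighbourhood of $I$.
3. If $\nu$ has compact support, then $f_\nu$ is analytic on a neighbourhood of $[0,1]$.

*Proof.* (1) The function $F_\nu$ is holomorphic for $|\operatorname{Im}y|<\pi$, and $F_\nu'>0$ on $\mathbb R$. This gives analyticity. By (5), $f_\nu$ determines $F_\nu$. This determines $\nu$, because the logistic characteristic function has no zeros.

(2) We have $F_{\nu_n}\to F_\nu$ locally uniformly in the strip. Choose a closed rectangle around $F_\nu^{-1}(I)$ on which $\operatorname{Re}F_\nu'>0$. For large $n$, also $\operatorname{Re}F_{\nu_n}'>0$ there, so these maps are injective on the rectangle. By Rouché's theorem, their inverses converge uniformly near $I$.

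(3) Put $z=e^y$. The equation $F_\nu(y)=u$ reads $zG(z)=u$, where $G(z)=\int(z+s)^{-1}\nu(ds)$ is analytic near $0$ and $G(0)>0$. Thus $z=z(u)$ is analytic near $u=0$, and so is
$$f_\nu(u)=\log(1-u)-\log G(z(u)).$$
The substitution $s\mapsto1/s$ replaces $f_\nu(u)$ by $-f_\nu(1-u)$, which handles $u=1$. ∎

### 2.3 A recursion for the moments

Let $f$ be analytic near $[0,1]$. A *word* of degree $n$ is an expression $w=b_0\mathsf ab_1\cdots\mathsf ab_n$, where $\mathsf a$ is a letter and $b_l\in C^\infty([0,1];\mathbb C)$.

Define $\mathcal E(w)\in C^\infty[0,1]$ by the moment–cumulant formula, using the cumulants (3) with $I=[0,1]$. No positivity is assumed. We have $\mathcal E(b)=b$ and $\mathcal E(bwb')=b\,\mathcal E(w)\,b'$.

**Lemma 2.** Put

$$K_w(u,v)=\sum_{w=w'\mathsf aw''}\Big(\mathcal E(w')(v)\,\mathcal E(\mathsf aw'')(u)-\mathcal E(w'\mathsf a)(v)\,\mathcal E(w'')(u)\Big),$$

where the sum runs over the occurrences of $\mathsf a$ in $w$. Then $K_w(u,v)/(u-v)$ extends continuously to $[0,1]^2$, and

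$$\mathcal E(\mathsf aw)(u)=f(u)\,\mathcal E(w)(u)+\int_0^1\frac{K_w(u,v)}{u-v}\,dv. \tag{6}$$

In particular $\mathcal E(\mathsf a^n)=L^n1$, where

$$L\phi(u)=f(u)\phi(u)+\int_0^1\phi[u,v]\,dv. \tag{7}$$

*Proof.* Singling out the block that contains the first letter gives

$$\mathcal E(\mathsf aw)(u)=\sum_{r\ge0}\ \sum_{w=w_1\mathsf a\cdots\mathsf aw_{r+1}}\mathcal E(w_{r+1})(u)\int f[u,v_1,\dots,v_r]\prod_{l=1}^r\mathcal E(w_l)(v_l)\,dv_l. \tag{8}$$

Singling out the block of the last letter gives the mirror formula for $\mathcal E(w\mathsf a)$. Inserting both formulas into $K_w$, we get

$$K_w(u,v)=\sum_{r\ge1}\ \sum_{w=w_1\mathsf a\cdots\mathsf aw_{r+1}}\mathcal E(w_1)(v)\,\mathcal E(w_{r+1})(u)\int\big(f[u,v_2,\dots,v_r]-f[v,v_2,\dots,v_r]\big)\prod_{l=2}^r\mathcal E(w_l)(v_l)\,dv_l .$$

The difference in the integrand equals $(u-v)f[u,v,v_2,\dots,v_r]$. This proves the continuity claim. Dividing by $u-v$ and integrating in $v$ gives the terms $r\ge1$ of (8), which proves (6).

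For $w=\mathsf a^n$, the sum defining $K_w$ telescopes to $\mathcal E(\mathsf a^n)(u)-\mathcal E(\mathsf a^n)(v)$. This gives (7). ∎

## 3. The matrix model

In this section $\nu$ has compact support and $f=f_\nu$. For each $N$ choose $x_1,\dots,x_N\in[-R,R]$, with $R$ fixed, whose empirical measures converge to $\log_*\nu$. Let

$$A=U\operatorname{diag}(x_1,\dots,x_N)U^*,$$

where $U\in U(N)$ has density proportional to $\exp\big(\sum_i(i-1)A_{ii}\big)$ with respect to Haar measure.

Put $u_i=i/N$ and $D=\operatorname{diag}(u_1,\dots,u_N)$. For a word $w$, let $W$ be the matrix obtained by substituting $A$ for $\mathsf a$ and $b(D)$ for each coefficient $b$. Its norm is bounded uniformly in $N$ and $U$. Constants $C$ may depend on $R$ and on the words involved.

**Proposition 3.** For every word $w$,

$$\frac1N\sum_i\mathbb E\big|W_{ii}-\mathcal E(w)(u_i)\big|^2\to0. \tag{9}$$

We first treat $w=\mathsf a$, then bound the off-diagonal entries, and finally argue by induction.

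### 3.1 The diagonal of $A$

**Lemma 4.** Let $\ell_1,\dots,\ell_N$ be independent logistic variables, independent of $A$. Let $\ell_{(m)}$ be the $m$-th smallest of the $\ell_j$, and let $Y_m$ be the $m$-th smallest of the $x_j+\ell_j$. Then

$$A_{mm}+\ell_{(m)}\overset{\text{law}}=Y_m. \tag{10}$$

Consequently (9) holds for $w=\mathsf a$.

*Proof.* Fix $s\in(-1,0)$, and assume first that the numbers $z_j=e^{x_j}$ are distinct. In this proof, $\propto$ means equality up to a factor independent of $x$.

The Harish-Chandra–Itzykson–Zuber formula states that

$$\int e^{\sum_i\lambda_iA_{ii}}\,dU=c_N\frac{\det(e^{\lambda_ix_j})}{\Delta(\lambda)\Delta(x)},$$

where $dU$ is Haar measure and $\Delta$ is the Vandermonde determinant. Therefore

$$\mathbb Ee^{sA_{mm}}\propto\frac{\det\big(z_j^{\,i-1+s\delta_{im}}\big)}{\det\big(z_j^{\,i-1}\big)} .$$

For a function $\phi$, let $\Lambda(\phi)$ be the coefficient of $z^{m-1}$ in the polynomial of degree less than $N$ that interpolates $\phi$ at $z_1,\dots,z_N$. By Cramer's rule, the ratio above is $\Lambda(z^{m-1+s})$. Since $z^s\propto\int_0^\infty r^s(z+r)^{-1}dr$, we get

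$$\mathbb Ee^{sA_{mm}}\propto\int_0^\infty r^s\,\Lambda\Big(\frac{z^{m-1}}{z+r}\Big)\,dr .$$

Write $P(z)=\prod_j(z-z_j)=\sum_np_nz^n$. The interpolating polynomial of $1/(z+r)$ is
$$\frac{P(-r)-P(z)}{(z+r)P(-r)}.$$
Also, $z^{m-1}/(z+r)$ differs from $(-r)^{m-1}/(z+r)$ by a polynomial of degree less than $m-1$. It follows that

$$\Lambda\Big(\frac{z^{m-1}}{z+r}\Big)=\frac1r\sum_{n\ge m}\frac{p_n(-r)^n}{P(-r)} .$$

Now $P(-r\zeta)/P(-r)=\prod_j\frac{r\zeta+z_j}{r+z_j}$. As a function of $\zeta$, this is the probability generating function of the number of $j$ with $x_j+\ell_j\le\log r$. So the last sum equals $\mathbb P(Y_m\le\log r)$, and

$$\mathbb Ee^{sA_{mm}}\propto\int_0^\infty r^{s-1}\,\mathbb P(e^{Y_m}\le r)\,dr\propto\mathbb Ee^{sY_m}.$$

By continuity this holds for all $x$. Taking $x=0$ identifies the constant:
$$\mathbb Ee^{sA_{mm}}\,\mathbb Ee^{s\ell_{(m)}}=\mathbb Ee^{sY_m}.$$
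Two-sided Laplace transforms that agree on an interval belong to the same law. This proves (10).

The empirical distribution function of the $x_j+\ell_j$ converges pointwise in probability to $F_\nu$, which is continuous and strictly increasing. Fix $0<u<1$ and take $m=\lceil Nu\rceil$. Then $Y_m\to F_\nu^{-1}(u)$ and $\ell_{(m)}\to q(u)$ in probability. By (5) and (10), $A_{mm}\to f(u)$ in probability. Since $|A_{mm}|\le R$, bounded convergence in $u$ gives (9) for $w=\mathsf a$. ∎

### 3.2 Integration by parts and off-diagonal entries

Let $e_{ji}$ be a matrix unit. Let $\partial_{ji}$ be the derivation on polynomials in the entries of $A$ defined by $\partial_{ji}A=[e_{ji},A]$. For every such polynomial $\Psi$,

$$\mathbb E[\partial_{ji}\Psi]=(i-j)\,\mathbb E[A_{ij}\Psi]. \tag{11}$$

To see this, differentiate the invariance of Haar measure under $U\mapsto e^{\varepsilon Z}U$, with $Z$ skew-Hermitian. The resulting identity is linear in $Z$, so it extends to $Z=e_{ji}$. The derivative of the exponent in the density is $\partial_{ji}\sum_l(l-1)A_{ll}=(j-i)A_{ij}$, which gives (11).

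For a word, the Leibniz rule gives

$$(\partial_{ji}W)_{pp'}=\sum_{w=w'\mathsf aw''}\Big(W'_{pj}(AW'')_{ip'}-(W'A)_{pj}W''_{ip'}\Big). \tag{12}$$

Since $[e_{ji},b(D)]=(b(u_i)-b(u_j))e_{ji}$, it also gives

$$\big\|\partial_{ji}W-[e_{ji},W]\big\|\le C|i-j|/N. \tag{13}$$

**Lemma 5.** For a word $w$, put $\epsilon_i(W)=\max_{p\ne i}\mathbb E|W_{ip}|^2$. Then
$$\frac1N\sum_i\epsilon_i(W)=O(N^{-1/4}).$$

*Proof.* Put $\alpha_i=\mathbb EA_{ii}$. Taking $\Psi=A_{ji}$ in (11) gives

$$(i-j)\,\mathbb E|A_{ij}|^2=\alpha_i-\alpha_j. \tag{14}$$

In particular, $-R\le\alpha_1\le\dots\le\alpha_N\le R$.

For distinct $i,j,p$, take $\Psi=W_{jp}(W^*)_{pi}$. The matrix $W^*$ also comes from a word, so (13) yields

$$\partial_{ji}\Psi=|W_{ip}|^2-|W_{jp}|^2+O(|i-j|/N).$$

By (11), (14) and the Cauchy–Schwarz inequality,

$$\mathbb E|W_{ip}|^2\le\mathbb E|W_{jp}|^2+C\sqrt{|i-j|\,|\alpha_i-\alpha_j|}+C|i-j|/N. \tag{15}$$

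Let $N$ be large and put $M=\lfloor N^{1/4}\rfloor$. Split $\{1,\dots,N\}$ into consecutive blocks of sizes between $M$ and $2M$. Let $\omega_J$ be the oscillation of $\alpha$ on the block $J$. By monotonicity, $\sum_J\omega_J\le2R$.

For $i\in J$, average (15) over $j\in J\setminus\{i,p\}$. Since $\sum_j|W_{jp}|^2\le\|W\|^2$, we obtain

$$\epsilon_i(W)\le C\big(M^{-1}+\sqrt{M\omega_J}+M/N\big).$$

The average over $i$ of the corresponding $\omega_J$ is at most $4RM/N$. By Jensen's inequality,
$$\frac1N\sum_i\epsilon_i(W)\le C\big(M^{-1}+MN^{-1/2}\big)=O(N^{-1/4}).\qquad∎$$

### 3.3 Proof of Proposition 3

We use induction on the degree. Degree zero is trivial, and multiplication on the left by a coefficient preserves (9). So it suffices to prove (9) for $\mathsf aw$, assuming it for all words of degree at most $\deg w$.

Put $g=\mathcal E(\mathsf aw)$ and $Q=(AW-g(D))^*$. We must show that

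$$\Sigma_N=\frac1N\sum_i\mathbb E\Big[\big((AW)_{ii}-g(u_i)\big)Q_{ii}\Big]\to0 .$$

Expand $(AW)_{ii}=A_{ii}W_{ii}+\sum_{j\ne i}A_{ij}W_{ji}$, and apply (11) with $\Psi=W_{ji}Q_{ii}$. This gives

$$\Sigma_N=\frac1N\sum_i\mathbb E\big[(\xi_i-g(u_i))Q_{ii}\big]+\frac1N\sum_{i\ne j}\frac{\mathbb E\big[W_{ji}(\partial_{ji}Q)_{ii}\big]}{i-j}, \tag{16}$$

where

$$\xi_i=A_{ii}W_{ii}+\sum_{j\ne i}\frac{(\partial_{ji}W)_{ji}}{i-j}.$$

*The second term of (16).* By (12), $(\partial_{ji}Q)_{ii}$ is a finite sum of bounded factors times entries $V_{ij}$. Here $V$ runs through the matrices of a fixed finite list of words. For $j\ne i$,
$$2\,\mathbb E|W_{ji}V_{ij}|\le\epsilon_i(W^*)+\epsilon_i(V).$$
Since $\sum_{j\ne i}|i-j|^{-1}=O(\log N)$, Lemma 5 shows that the second term is $O(N^{-1/4}\log N)$.

*The first term of (16).* As $Q_{ii}$ is bounded, it suffices to show that $\frac1N\sum_i\mathbb E|\xi_i-g(u_i)|\to0$.

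Define $(Hy)_i=\sum_{j\ne i}y_j/(i-j)$. Hilbert's inequality says that $H$ has norm at most $\pi$ on $\ell^2$. By (12),

$$\xi_i=A_{ii}W_{ii}+\sum_{w=w'\mathsf aw''}\Big((AW'')_{ii}\,\big(H\operatorname{diag}W'\big)_i-W''_{ii}\,\big(H\operatorname{diag}(W'A)\big)_i\Big).$$

The words $w$, $w'$, $w''$, $\mathsf aw''$ and $w'\mathsf a$ are covered by the induction hypothesis, and $A_{ii}$ is covered by Lemma 4. Replace each diagonal by its deterministic approximation from (9). By Hilbert's inequality and Cauchy–Schwarz, the resulting error tends to zero in the norm $\frac1N\sum_i\mathbb E|\cdot|$.

After this replacement, $\xi_i$ becomes

$$f(u_i)\,\mathcal E(w)(u_i)+\frac1N\sum_{j\ne i}\frac{K_w(u_i,u_j)}{u_i-u_j}.$$

By Lemma 2, the sum is a Riemann sum of a continuous kernel, and the whole expression equals $g(u_i)+o(1)$ uniformly in $i$. Hence $\Sigma_N\to0$. ∎

## 4. Proof of Theorem A

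### Part 1: compact support

Let $\mathcal M$ be a tracial ultraproduct of the algebras of bounded random $N\times N$ matrices, with traces $\mathbb E\frac1N\operatorname{Tr}$. The sequences $A$ and $D$ from Section 3 define bounded self-adjoint elements $a$ and $d$ of $\mathcal M$. The element $d$ is uniformly distributed on $[0,1]$, so it generates a copy of $\mathcal B$.

By Proposition 3, $\tau(b\,w(a))=\int_0^1b\,\mathcal E(w)$ for every word $w$ and every smooth $b$. Hence $E(w(a))=\mathcal E(w)$. By (F1), formula (3) holds with $I=[0,1]$ for smooth $b_l$.

Both sides of (3) are $L^2$-continuous in the $b_l$ on norm-bounded sets, so it holds for all $b_l\in\mathcal B$. Taking $c=1_I$ in (F1) gives (3) for every $I$.

### Part 1: the general case

Choose compactly supported $\nu_n\to\nu$. Let $a_n\in\mathcal M_n$ be the operators just constructed. Fix a compact interval $I\subset(0,1)$.

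Apply Lemma 1(2) and Cauchy's formula

$$f[u_0,\dots,u_r]=\frac1{2\pi i}\oint\frac{f(\zeta)\,d\zeta}{\prod_l(\zeta-u_l)} .$$

They show that the divided differences of $f_{\nu_n}$ converge to those of $f_\nu$ uniformly on $I^{r+1}$. They also give a bound $C_I^{\,r+1}$ for these divided differences, valid for all $r$ and all large $n$.

There are at most $4^m$ noncrossing partitions of $m$ points. Thus $|\tau((a_n)_I^m)|\le(4C_I)^m$ for all $m$, and so $\|(a_n)_I\|\le4C_I$.

Let $\mathcal M$ be a tracial ultraproduct of the $\mathcal M_n$, with $\mathcal B$ embedded as constant sequences. The sequence $((a_n)_I)_n$ defines a self-adjoint element $a^I\in\mathcal M$. Its $\mathcal B$-valued moments are the limits of those of $(a_n)_I$. So its cumulants are given by (3) with $f=f_\nu$.

For $I\subset J$ we have $1_Ia^J1_I=a^I$. Hence the support projection of $a^J-a^I$ has trace at most $2(1-|I|)$. As $I\uparrow(0,1)$, the operators $a^I$ are therefore Cauchy in measure. By (F4) they converge to a self-adjoint operator $a$, and $1_Ia1_I=a^I$ for every $I$. This operator has symbol $f_\nu$.

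### Part 2

Let $a$ have symbol $f$, and let $\nu$ be the law of $e^a$. We show that $f=f_\nu$. The stated equivalence then follows, because $f_\nu$ determines $\nu$.

*The bounded case.* Suppose first that $a$ is bounded, that $f$ is analytic near $[0,1]$, and that (3) holds with $I=[0,1]$. For $b\ge0$,
$$\kappa_2^a(b)=E\big((a-Ea)\,b\,(a-Ea)\big)\ge0.$$
Hence $f[u,v]\ge0$, so $f$ is nondecreasing.

Choose a small convex open neighbourhood $\Omega$ of $[0,1]$ on which $f$ is bounded and holomorphic. By the maximum principle, the operator $L$ in (7) is bounded on $H^\infty(\Omega)$. For small $z$, put $g=\sum_{n\ge0}z^nL^n1$. Then $g=1+zLg$, and by Lemma 2,
$$\int_0^1g=\sum_{n\ge0}z^n\tau(a^n).$$

Let $\Gamma\subset\Omega$ be a positively oriented simple contour around $[0,1]$, and put

$$h(\zeta)=f(\zeta)+\int_0^1\frac{dv}{\zeta-v},\qquad \tilde g(\zeta)=\int_0^1\frac{g(v)\,dv}{\zeta-v}.$$

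On $\Gamma$ we have $Lg=hg-\tilde g$, and therefore

$$(1-zh)\,g=1-z\tilde g.$$

For small $z$, take principal logarithms and integrate over $\Gamma$. The function $\log g$ is holomorphic inside $\Gamma$. The function $\log(1-z\tilde g)$ is holomorphic outside $\Gamma$ and equals $-z\zeta^{-1}\int_0^1g+O(\zeta^{-2})$ at infinity. Thus

$$\frac1{2\pi i}\oint_\Gamma\log(1-zh)\,d\zeta=-z\int_0^1g .$$

Comparing powers of $z$ gives $\frac1{2\pi i}\oint_\Gamma h^n\,d\zeta=n\,\tau(a^{n-1})$ for $n\ge1$. Summing the exponential series gives

$$\frac1{2\pi i}\oint_\Gamma e^{\gamma h}\,d\zeta=\gamma\,\tau(e^{\gamma a}).$$

For real $\gamma$ with $0<|\gamma|<1$, the singularities of $e^{\gamma h}$ at $0$ and $1$ are integrable. So we may collapse $\Gamma$ onto $[0,1]$. The boundary values are $h(u\pm i0)=f(u)+q(u)\mp i\pi$, and we obtain

$$\int_0^1e^{\gamma(f(u)+q(u))}\,du=\frac{\pi\gamma}{\sin\pi\gamma}\,\tau(e^{\gamma a}).$$

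(This has the form of the Mellin formula of Haagerup and Möller [HM].) The right side is the moment generating function of the law with distribution function $F_\nu$. Since $f+q$ is continuous and increasing, it must be the quantile function $F_\nu^{-1}$. By (5), $f=f_\nu$.

*The general case.* Let $\theta:[0,1]\to I$ be the increasing affine bijection onto a compact interval $I\subset(0,1)$. View $a_I$ in the algebra $1_I\mathcal M1_I$ with its normalised trace, and identify $1_I\mathcal B$ with $\mathcal B$ through $\theta$. We have

$$(f\circ\theta)[u_0,\dots,u_r]=|I|^r\,f[\theta u_0,\dots,\theta u_r].$$

So the bounded case applies to $a_I$ with the function $f\circ\theta$. It gives $f\circ\theta=f_{\nu_I}$, where $\nu_I$ is the law of $e^{a_I}$ in the compressed algebra. As $I\uparrow(0,1)$, (F3) gives $\nu_I\to\nu$. Lemma 1(2) then gives $f=f_\nu$.

Finally, let $b\in\mathcal B$ be real. By (3), $f$ determines the moments of the bounded operator $a_I+b$, and hence its law. By (F3), these laws converge to the law of $a+b$.

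### Part 3

We have $(a+a')_I=a_I+a'_I$, and the two summands are free over $\mathcal B$. Their cumulants add, and (3) is linear in $f$. So $a+a'$ has symbol $f_\nu+f_{\nu'}$, which equals $f_{\nu\boxtimes\nu'}$ by (F3). Part 2 gives the law of $e^{a+a'}$. ∎

## 5. Proof of Theorem B

Put $\mu_t=\eta_t\boxplus\sigma_t$. By Theorem A(2), this law depends only on $\mu$ and $t$.

**Step 1: the image of $\mu_t$ under $x\mapsto e^{2x}$ is $\nu\boxtimes\beta_{4t}$.**

Let $y$ be a centred semicircular element of variance $4t$, free from $\mathcal M$. By (F2), the operator $a'=4t(d-\frac12)+y$ is free from $a$ over $\mathcal B$. Its only nonzero cumulants are $\kappa_1=4t(d-\frac12)$ and $\kappa_2(b)=4t\,\tau(b)$. So it has symbol $4t(u-\frac12)=f_{\beta_{4t}}(u)$.

By Theorem A(3), $e^{a+a'}$ has law $\nu\boxtimes\beta_{4t}$. On the other hand,

$$\tfrac12(a+a')=\big(\tfrac12a+t(2d-1)\big)+\tfrac12y$$

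is a sum of two operators that are free in the scalar sense. Its law is $\eta_t\boxplus\sigma_t$.

**Step 2: convergence for $k=1$.**

Say that random measures converge *completely* if, for each $\varepsilon>0$, the probabilities that their Lévy distance from the limit exceeds $\varepsilon$ are summable in $N$. This depends only on the individual laws. It implies almost sure convergence under every coupling.

Suppose first that the initial points are uniformly bounded. Apply [AV, Theorem 3.1], stated in Section 1.1, with independent processes for different $N$. Together with Step 1, it gives $\mu_{N,t}\to\mu_t$ almost surely. By the second Borel–Cantelli lemma, the convergence is complete.

For general initial points $x$, we use the matrix realisation of the case $k=1$ [NRW, AV]. The vector $X(t)$ has the law of the ordered logarithms of the singular values of $G\,e^{\operatorname{diag}x}$. Here $G$ is Brownian motion on $GL(N,\mathbb C)$, started at the identity and evaluated at time $t/N$.

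Clip the coordinates of $x$ to $[-R,R]$. This changes $G\,e^{\operatorname{diag}x}$ by a matrix of rank at most $\#\{i:|x_i|>R\}$. By the rank inequality for singular values, it changes $\mu_{N,t}$ in Kolmogorov distance by at most
$$\mu_{N,0}(|x|>R)\le\mu(|x|\ge R)+o(1).$$
The clipped systems converge completely. By Step 1 and (F3), their limits tend to $\mu_t$ as $R\to\infty$. Hence $\mu_{N,t}\to\mu_t$ completely.

**Step 3: convergence when $Nk_N\to\infty$.**

We use the standard synchronous coupling. Let $X$ and $X'$ solve (1) with parameters $k_N$ and $1$, with the same initial point and the same Brownian motion. Put

$$\delta=(Nk_N)^{-1/2}-N^{-1/2},\qquad V=\frac1N\sum_i(X_i-X_i')^2 .$$

Then $\delta\to0$. Since $\coth$ is decreasing on $(0,\infty)$,

$$\sum_{i>j}\big((X_i-X_j)-(X'_i-X'_j)\big)\big(\coth(X_i-X_j)-\coth(X'_i-X'_j)\big)\le0$$

for almost every time. Itô's formula therefore gives $V(s)\le\delta^2s+M(s)$. Here $M$ is a continuous local martingale with $M(0)=0$ and $d\langle M\rangle=4\delta^2N^{-1}V\,ds$.

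Fix $\varepsilon>0$, and take $N$ so large that $\delta^2t\le\varepsilon/2$. Stop $M$ when $V$ first reaches $\varepsilon$. Up to time $t$, the stopped martingale has quadratic variation at most $2\varepsilon^2/N$. If $V$ reaches $\varepsilon$ by time $t$, the stopped martingale reaches $\varepsilon/2$. The exponential martingale inequality gives

$$\mathbb P\Big(\sup_{s\le t}V(s)\ge\varepsilon\Big)\le e^{-N/16}.$$

Thus $V(t)\to0$ almost surely. The quadratic Wasserstein distance between the two empirical measures is at most $V(t)^{1/2}$. So (4) follows from Step 2.

**Step 4: necessity of $Nk_N\to\infty$.**

Let $\phi\in C_c^\infty(\mathbb R)$. The function $\Phi(x,y)=(\phi'(x)-\phi'(y))\coth(x-y)$, with $\Phi(x,x)=\phi''(x)$, is bounded and continuous. Put

$$Z_N=\int\phi\,d(\mu_{N,T}-\mu_{N,0})-\frac12\int_0^T\!\!\iint\Phi\,d\mu_{N,t}\,d\mu_{N,t}\,dt .$$

By Itô's formula,

$$Z_N=\Big(\frac1{2Nk_N}-\frac1{2N}\Big)\int_0^T\!\!\int\phi''\,d\mu_{N,t}\,dt+M_N,\qquad \mathbb EM_N^2\le\frac{C}{N^2k_N}. \tag{17}$$

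Assume that $\mu_{N,t}\to\mu_t$ in probability for all $t\le T$. By bounded convergence, $Z_N$ converges in probability to a constant that depends only on $\phi$ and the measures $\mu_t$. For the process with $k=1$, Step 2 gives the same constant, and (17) shows that it is zero.

Suppose that $Nk_N$ is bounded along a subsequence. Along it, $k_N\to0$ and $\mathbb E(Nk_NM_N)^2\le Ck_N\to0$. Multiplying (17) by $2Nk_N$ and passing to the limit gives

$$\int_0^T\!\!\int\phi''\,d\mu_t\,dt=0\quad\text{for all }\phi\in C_c^\infty(\mathbb R).$$

So the finite nonzero measure $\int_0^T\mu_t\,dt$ has vanishing second distributional derivative. It would then have an affine density on all of $\mathbb R$, which is impossible. ∎

## 6. Sharpness and a further formula

**Proof of Proposition C.** (1) Take the bounded operator $a$ of Theorem A(1). Since $E(a)=f_\nu$,

$$\operatorname{Var}(\eta_t\boxplus\sigma_t)=\operatorname{Var}(\mu)+\frac{t^2}3+t+t\int_0^1(2u-1)f_\nu(u)\,du .$$

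The first three terms add up to the variance of $\mu\boxplus\mathcal U_t\boxplus\sigma_t$. We saw in Section 4 that $f_\nu$ is nondecreasing. It is not constant, because the constant $c$ is the function $f_{\delta_{e^c}}$. So the integral is strictly positive.

(2) The elements $a_i-E_{\mathcal D}(a_1)$ are orthogonal in $L^2$ and have equal norms. Hence $\frac1n(a_1+\dots+a_n)\to E_{\mathcal D}(a_1)$ in $L^2$. By (2), this average has law $\mathcal U_{1/2}\boxplus\sigma_{1/n}$. So $E_{\mathcal D}(a_1)\in\mathcal D$ has law $\mathcal U_{1/2}$, and it generates a copy of $L^\infty[0,1]$. ∎

Theorem A also produces scalar identities like (2) for other laws. Let $\pi_\lambda$ be the free Poisson law, all of whose free cumulants equal $\lambda>0$.

**Corollary (Poisson analogue of (2)).** Let $c>1$, and let $\rho_c$ be the law of $1/(c-u)$ for $u$ uniform on $[0,1]$. Then $\exp_*(\pi_\lambda\boxtimes\rho_c)$ has S-transform

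$$S(z)=\exp\Big(-\frac{\lambda}{c-1-z}\Big).$$

*Proof.* Let $y$ have law $\pi_\lambda$ and be free from $\mathcal B$. Put $a=(c-d)^{-1/2}\,y\,(c-d)^{-1/2}$, which has law $\pi_\lambda\boxtimes\rho_c$. By (F1) and (F2), its cumulants have the form (3) with kernel $\lambda\prod_{l=0}^r(c-u_l)^{-1}$. This kernel is the divided difference of $f(u)=\lambda/(c-u)$ at $u_0,\dots,u_r$. So $a$ has symbol $f$, and Theorem A(2) gives the result. ∎
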